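\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\alph*),leftmargin=*}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{claim*}{Claim}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\cha}{\operatorname{char}}
\newcommand{\height}{\operatorname{ht}}
\renewcommand{\bar}{\overline}
\renewcommand{\leq}{\leqslant}
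\renewcommand{\geq}{\geqslant}

\begin{document}
\title{On the height of del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\bar X,\bar D)$ be a log del Pezzo surface with $\bar X\not\cong\P^2$. The boundary $\bar D$ is reduced and may be zero; the Picard rank and the singularities are arbitrary. We prove that the minimal log resolution has a $\P^1$-fibration whose fiber meets the total boundary at most four times, apart from exceptions in characteristics $2$ and $3$. We determine the exceptions, and show that for them the least such number is six. This extends the structure theorem of Palka--Pe{\l}ka for open del Pezzo surfaces of rank one, and proves a conjecture of Palka. Along the way we get an analogous theorem for all smooth projective surfaces $X$ with a reduced divisor $D$ such that $\kappa(K_X+\frac12D)=-\infty$.
\end{abstract}

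\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over an algebraically closed field $\kk$ of any characteristic. By a \emph{log del Pezzo surface} we mean a normal projective surface $\bar X$ together with a reduced Weil divisor $\bar D$ for which $-(K_{\bar X}+\bar D)$ is ample. If $\bar D=0$ we call $\bar X$ a \emph{del Pezzo surface}. The word \emph{rank} refers to the Picard rank.

Miyanishi and Tsunoda \cite{MT84} described the complex log del Pezzo surfaces of rank one with $\bar D\neq0$ by means of $\mathbb A^1$- and $\mathbb A^1_*$-fibrations. Palka and Pe{\l}ka \cite{PP24a} refined this description and carried it over to all characteristics, using the following invariant.

\begin{definition}[{Height, cf.\ \cite[Definition 1.1]{PP24a}}]
A \emph{smooth pair} $(X,D)$ is a smooth projective surface with a reduced divisor, which need not have normal crossings. We write $h(X,D)$ for the infimum of $F\cdot D$ over the fibers $F$ of all $\P^1$-fibrations of $X$. The \emph{height} $\height(\bar X,\bar D)$ is the number $h(X,D)$, where $X\to\bar X$ is the minimal log resolution and $D$ is the sum of the proper transform of $\bar D$ and all exceptional curves. We abbreviate $\height(\bar X,0)$ to $\height(\bar X)$.
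\end{definition}

The main theorem of \cite{PP24a} concerns log del Pezzo surfaces of rank one with $\bar X\not\cong\P^2$ and $\bar D\neq0$. It gives $\height(\bar X,\bar D)\leq2$, with explicit exceptions if $\cha\kk\in\{2,3,5\}$. Without the boundary this bound fails: the canonical surface of type $4\rA_2$ has height $4$, and there are surfaces of height $6$ if $\cha\kk\in\{2,3\}$.

Palka conjectured that every singular del Pezzo surface has height at most $4$ if $\cha\kk\neq2,3$, see \cite[Conjecture 1.2]{PP24b}. The conjecture underlies the classification program of \cite{PP24b,PP25}, where the rank one surfaces of height at most $3$ are described. It is known for surfaces of rank one which are canonical \cite[Proposition 6.1]{PP24a} or not log terminal \cite[Proposition B]{PP24b}. A general proof is announced in \cite{PP24b}, but the bound is still stated as an expectation in \cite{PP25}, and to our knowledge no proof has appeared.

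Our main result removes the assumptions on the boundary and on the rank from the theorem of \cite{PP24a}, with the best bound possible in this generality. In particular, it proves the conjecture.

\begin{theorem}[Height of log del Pezzo surfaces]\label{thm:main}
Let $(\bar X,\bar D)$ be a log del Pezzo surface with $\bar X\not\cong\P^2$, and let $(X,D)$ be its minimal log resolution. Then $\height(\bar X,\bar D)=6$ in the following two cases, and $\height(\bar X,\bar D)\leq4$ in all others.
\begin{enumerate}
\item\label{item:main-E} $\cha\kk=2$ or $3$, and there is a birational morphism from $X$ onto a canonical del Pezzo surface $\bar Y$ of rank one and type $8\rA_1$ or $4\rA_2$, respectively, such that the direct image of $D$ is a cuspidal anti-canonical curve in the smooth locus of $\bar Y$.
\item\label{item:main-F} $\cha\kk=3$, $\bar D=0$, and $\bar X$ is a surface of rank one and type $3\rA_2+2\cdot[3]+[2,3]$ from Example \ref{ex:new}.
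\end{enumerate}
\end{theorem}

For rank one and $\bar D=0$, the surfaces in \ref{item:main-E} have \emph{descendants with elliptic boundary}, and are described in \cite[Theorem E]{PP24b}. Thus the only case left in the classification program is that of height exactly $4$. We do not classify those surfaces here.

Theorem \ref{thm:main} comes from a statement in which ampleness plays no role. We say that a smooth pair $(X,D)$ \emph{dominates} a smooth pair $(Y,D_Y)$ if there is a birational morphism $\psi\colon X\to Y$ with $\psi_*D=D_Y$.

\begin{theorem}[Pairs with $\kappa(K_X+\frac12D)=-\infty$]\label{thm:half}
Let $(X,D)$ be a smooth pair such that $X\not\cong\P^2$ and $\kappa(K_X+\frac12D)=-\infty$. Then $h(X,D)\leq6$. Moreover, $h(X,D)\leq4$ unless one of the following holds.
\begin{enumerate}
\item\label{item:half-plane} $(X,D)$ dominates $(\P^2,B)$ with $\deg B\in\{4,5\}$, by a morphism which blows up no singular point of $B$.
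\item $(X,D)$ dominates one of the pairs $(Y,B+E)$ in Table \ref{table}.
\end{enumerate}
\end{theorem}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c}
pair & $\cha\kk$ & type of $E$ & the curve $B$, $p_a(B)=1$ & $h(Y,B+E)$\\ \hline\hline
$\cE(4\rA_2)$ & any & $4\rA_2$ & cuspidal if $\cha\kk=3$, else smooth & $6$\\
$\cE(8\rA_1)$ & $2$ & $8\rA_1$ & cuspidal & $6$\\ \hline
$\cF(3\rA_2)$ & $3$ & $3\rA_2+\rA_1+2\cdot[3]$ & cuspidal & $6$\\
$\cF(\rA_1+\rA_5)$ & $2$ & $2\rA_1+\rA_5+2\cdot[3]$ & smooth & $5$
\end{tabular}
\smallskip
\caption{The exceptional pairs, see Examples \ref{ex:E} and \ref{ex:F}.}
\label{table}
\end{table}

The first corollary complements \cite[Corollary 3.6]{PP24a}, which requires a minimal model with nonzero boundary. The second gives the optimal bound for every coefficient $t<1$. It shows that $\frac12$ in Theorem \ref{thm:half} cannot be lowered.

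\begin{corollary}[Log surfaces of negative Kodaira dimension]\label{cor:kappa}
Let $(X,D)$ be a smooth pair such that $X\not\cong\P^2$ and $\kappa(K_X+D)=-\infty$. Then $h(X,D)\leq4$, unless $\cha\kk\in\{2,3\}$ and $(X,D)$ dominates a pair from Table \ref{table} with cuspidal $B$.
\end{corollary}

\begin{corollary}[Other coefficients]\label{cor:t}
Let $t\in(0,1)\cap\Q$. The maximum of $h(X,D)$ over all smooth pairs such that $X\not\cong\P^2$ and $\kappa(K_X+tD)=-\infty$ equals $\max\{2\lceil1/t\rceil+2,\ \lceil3/t\rceil\}$.
\end{corollary}

The proof combines two known tools. One is the minimal model program for $K_X+\frac12D$, developed by Palka \cite{Pal19,Pal24} and applied to the structure of complements of cuspidal curves in \cite{PP20}. The other is the two-ray game, that is, a step of the hunt of Keel and McKernan \cite{KM99}, cf.\ \cite[Lemma 4.4]{PP24a}. Surfaces whose coefficients are all smaller than $\frac12$ were already studied with this tool in \cite{KM99} and by Lacini \cite{Lac24}.

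We contract $(-1)$-curves for as long as $\kappa(K_X+\frac12D)$ stays negative. On the resulting pair every $(-1)$-curve meets the boundary at least three times, which leaves very few outcomes for the two-ray game. The only classification we need is that of canonical surfaces of rank one, in the form given in \cite{PP24a}. We do not use the classification of log terminal surfaces in characteristics other than $2$ and $3$, for which see \cite{Lac24,Nag25}.

\section{Preliminaries}

\subsection{Divisors and $\P^1$-fibrations}

Curves are reduced and irreducible, and $\#D$ is the number of components of $D$. We write $[a_1,\dots,a_n]$ for a chain of smooth rational curves with self-intersection numbers $-a_1,\dots,-a_n$. A curve and its proper transforms are usually denoted by the same letter.

If $(X,D)$ dominates $(Y,D_Y)$ then, pulling back fibrations, we get
\begin{equation}\label{eq:monotone}
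h(X,D)\leq h(Y,D_Y).
\end{equation}

Let $X$ be a smooth rational surface. A chain $[2,1,2]$ with multiplicities $1,2,1$, or a chain $[3,1,2,2]$ with multiplicities $1,3,2,1$, is the total transform of a smooth rational curve of self-intersection zero. Hence it is a fiber of a $\P^1$-fibration of $X$.

By Riemann--Roch, $|Z|\neq\emptyset$ whenever $Z^2\geq Z\cdot K_X$ and $|K_X-Z|=\emptyset$. In particular, $|K_X+Z|\neq\emptyset$ for every effective $Z\neq0$ with $Z\cdot(K_X+Z)\geq0$. If $D$ is reduced and $|K_X+D|=\emptyset$, then $D$ is a simple normal crossing (snc) divisor whose connected components are trees of rational curves \cite[Lemma 2.1]{PP24a}.

\subsection{Minimal models}\label{sec:mmp}

The cone and contraction theorems and abundance hold for $\Q$-factorial projective surfaces with any $\Q$-boundary whose coefficients lie in $[0,1]$, see \cite{Fuj12,Tan14}. Thus if $(X,D)$ is a smooth pair, $t\in[0,1]\cap\Q$ and $\kappa(K_X+tD)=-\infty$, there is a birational morphism $\phi\colon X\to\bar Y$ onto a $\Q$-factorial Mori fiber space such that
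\begin{equation}\label{eq:mmp}
K_X+tD=\phi^*(K_{\bar Y}+t\phi_*D)+N,
\end{equation}
where $N$ is effective and its support is the whole exceptional locus.

If the base of the Mori fiber space is a point then $\bar Y$ has rank one and $-(K_{\bar Y}+t\phi_*D)$ is ample. If it is a curve then a general fiber $F$ of the induced fibration of $X$ is integral \cite[Corollary 7.3]{Bad01} and $(K_X+tD)\cdot F<0$. So $F\cong\P^1$ and $h(X,D)<2/t$.

\subsection{Intersection numbers on surfaces of rank one}\label{sec:rank-one}

Let $\pi\colon Y\to\bar Y$ be the minimal resolution of a $\Q$-factorial del Pezzo surface of rank one, with reduced exceptional divisor $E=\sum E_i$. Write
\[
L=-\pi^*K_{\bar Y}=-(K_Y+\Gamma),\qquad d=L^2,
\]
where $\Gamma$ is an effective $\Q$-divisor supported on $E$. The inverse $(g_{ij})$ of the matrix $(-E_i\cdot E_j)$ has nonnegative entries. For a divisor $Z$ on $Y$ put $\bar Z=\pi_*Z$ and $q(Z)=\sum g_{ij}(Z\cdot E_i)(Z\cdot E_j)$. Then
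\begin{equation}\label{eq:rank-one}
\bar Z^2=Z^2+q(Z),\qquad \bar Z\cdot\bar{Z'}=\tfrac1d(L\cdot Z)(L\cdot Z').
\end{equation}
The number $q(Z)$ is a sum of contributions of the connected components of $E$. A component of type $\rA_1$ met $x$ times contributes $\frac12x^2$. A component of type $\rA_2$, whose curves are met $a,b\geq0$ times, contributes $\frac23(a^2+ab+b^2)\leq\frac23(a+b)^2$.

If $\bar Y$ has rational singularities then it is rational \cite[Lemma 2.7]{PP24a}, so $K_Y^2=9-\#E$.

\subsection{Canonical del Pezzo surfaces of rank one}

If $\bar Y$ is canonical then $L=-K_Y$, and a general member of $|-K_Y|$ is a curve \cite[Proposition 2.12]{BT22}. Every curve in $|-K_Y|$ is disjoint from $E$. We will use the following facts.

\begin{proposition}[{\cite[Propositions 1.5, 6.1, Table 1, Lemmas 7.2, 8.4]{PP24a}}]\label{prop:canonical}
Let $\bar Y\not\cong\P^2$ be a canonical del Pezzo surface of rank one.
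\begin{enumerate}
\item\label{item:can-ht} We have $\height(\bar Y)\in\{1,2,4\}$. If $\height(\bar Y)=2$ then $d\leq3$. The height is $4$ exactly for the types $4\rA_2$ and $8\rA_1$. The first exists in every characteristic, the second exactly if $\cha\kk=2$.
\item\label{item:can-cubic} If $d=3$ then $\bar Y$ is of type $\rE_6$, $\rA_1+\rA_5$ or $3\rA_2$, and has height $1$, $1$ or $2$, respectively. A surface of type $\rA_1+\rA_5$ (respectively, $3\rA_2$) with a cuspidal curve in $|-K_Y|$ exists if and only if $\cha\kk=2$ (respectively, $3$).
\item\label{item:can-B} All curves in $|-K_Y|$ are cuspidal for type $8\rA_1$, and for type $4\rA_2$ if $\cha\kk=3$. All of them are smooth for type $4\rA_2$ if $\cha\kk\neq3$, and for type $\rA_1+\rA_2+\rA_5$ if $\cha\kk=2$.
\end{enumerate}
\end{proposition}

\section{Pairs of height at least five}

In this section we state the key result, Proposition \ref{prop:minimal}, construct the exceptional pairs, and deduce the results of the introduction. The proposition is proved in Section \ref{sec:proof}.

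\begin{definition}[Minimal negative pairs]
A smooth pair $(Y,D)$ is \emph{negative} if $\kappa(2K_Y+D)=-\infty$. A negative pair is \emph{minimal} if it dominates no negative pair of smaller rank.
\end{definition}

\begin{proposition}[Minimal negative pairs of large height]\label{prop:minimal}
Let $(Y,D)$ be a minimal negative pair with $Y\not\cong\P^2$ and $h(Y,D)\geq5$. Then $(Y,D)$ is as in Example \ref{ex:E} or \ref{ex:F}.
\end{proposition}

\begin{example}[Pairs of type $\cE$]\label{ex:E}
Let $Y$ be the minimal resolution of a canonical del Pezzo surface of rank one and type $\mathcal S\in\{4\rA_2,8\rA_1\}$. Let $E$ be the exceptional divisor and let $B\in|-K_Y|$ be a curve. We say that $(Y,B+E)$ is of type $\cE(\mathcal S)$. It is negative, since $-K_Y$ is nef and $-K_Y\cdot(2K_Y+B+E)=-1$.
\end{example}

\begin{example}[Pairs of type $\cF$]\label{ex:F}
Let $\mathcal S=3\rA_2$ if $\cha\kk=3$, and $\mathcal S=\rA_1+\rA_5$ if $\cha\kk=2$. Let $V$ be the minimal resolution of a canonical del Pezzo surface of rank one and type $\mathcal S$, with exceptional divisor $E'$ and a cuspidal curve $C_1\in|-K_V|$. Let $Y\to V$ consist of the three blowups which make the total transform of $C_1$ snc. Denote the exceptional curves by $C_2,T,A$, in the order of their creation. Then $C_1=[3]$, $C_2=[3]$ and $T=[2]$ are disjoint, each of them meets the $(-1)$-curve $A$ once, and
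\begin{equation}\label{eq:F}
-K_Y\sim2A+T+C_1+C_2.
\end{equation}

Let $Y\to Y_0$ be the contraction of $A$. The divisor $-K_{Y_0}\sim T+C_1+C_2$ is nef of self-intersection $1$. So $Y_0$ is the minimal resolution of a canonical del Pezzo surface of rank one and type $\mathcal S+\rA_2$, with exceptional divisor $E'+C_1+C_2$.

Let $B\subseteq Y$ be the pullback of a curve in $|-K_{Y_0}|$; equivalently, $B$ is a curve in $|A-K_Y|$. Put $E=E'+T+C_1+C_2$. The curve $B$ meets $E+A$ once, on $T$. We say that $(Y,B+E)$ is of type $\cF(\mathcal S)$. The divisor $L=2A+T+\frac23(C_1+C_2)$ is nef and big, trivial on the components of $E$, and
\begin{equation}\label{eq:F-L}
L\cdot K_Y=-\tfrac23,\qquad L\cdot B=1.
\end{equation}
Hence $(Y,B+E)$ is negative.
\end{example}

In both examples, the singularities of $B$ are given by Proposition \ref{prop:canonical}\ref{item:can-B}, as listed in Table \ref{table}.

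\begin{example}[The surfaces in Theorem \ref{thm:main}\ref{item:main-F}]\label{ex:new}
Let $\cha\kk=3$, and let $(Y,B+E)$ be of type $\cF(3\rA_2)$. Let $X_1\to Y$ be the blowup at the cusp of $B$, with exceptional curve $A_0$, and let $D_1$ be the proper transform of $B+E$. Then $T+B=[2,3]$, so $D_1$ is of type $3\rA_2+2\cdot[3]+[2,3]$. It has $10=\rho(X_1)-1$ components, so its contraction gives a log terminal surface $\bar X$ of rank one. The degree of $-K_{\bar X}$ on the image of $A$ is $1-\frac13-\frac13-\frac15>0$. Thus $\bar X$ is del Pezzo.
\end{example}

\begin{lemma}[Heights of the exceptions]\label{lem:heights}\
\begin{enumerate}
\item\label{item:ht-E} If $(X,D)$ dominates a pair $(Y,B+E)$ of type $\cE$ by a morphism which blows up no point of $E$, then $h(X,D)=6$.
\item\label{item:ht-F} We have $h=6$ for pairs of type $\cF(3\rA_2)$ and for $(X_1,D_1)$, and $h=5$ for pairs of type $\cF(\rA_1+\rA_5)$.
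\end{enumerate}
\end{lemma}
\begin{proof}
\ref{item:ht-E} The curve $B$ meets a fiber of any $\P^1$-fibration of $Y$ twice, so $h(X,D)\leq6$ by \eqref{eq:monotone} and Proposition \ref{prop:canonical}\ref{item:can-ht}.

Let $F$ be a general fiber of a $\P^1$-fibration of $X$. Let $F'$ be its image on $Y$, and let $\mu_i$ be the multiplicities of $F'$ at the centers of the successive blowups. Then $\delta:=-K_Y\cdot F'=2+\sum\mu_i$, and by \eqref{eq:rank-one} the integer $q(F')=\delta^2-\sum\mu_i^2$ is at least $4\delta-4$. Let $x_j$ be the intersection numbers of $F'$ with the connected components $Z_j$ of $E$, and put $x=\sum x_j=F\cdot E$. By Riemann--Roch $|-K_Y-Z_j|\neq\emptyset$. Since $F'$ is nef, we get
\[
x_j\leq\delta,\qquad \textstyle\sum x_j^2\geq\frac32q(F')\geq6(\delta-1).
\]

If $\delta=2$, this gives $x\geq4$, and $F\cdot B=2$. If $\delta=3$, it gives $x\geq5$, and $F\cdot B\geq1$ because $B$ has at most a double point. If $\delta=4$ or $\delta\geq6$, it gives $x\geq6$. If $\delta=5$ and $x\leq5$ then $x=x_j=5$ for some $j$, so $q(F')\in\{\frac{25}2,\frac{38}3,14,\frac{50}3\}$; this is impossible for an integer $q(F')\geq16$. In each case $F\cdot D\geq6$.

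\ref{item:ht-F} Let $(X,D)$ be one of these pairs, and let $F$ be a general fiber of a $\P^1$-fibration of $X$. Put $\nu=F\cdot A$ and $x=F\cdot E'$. Put $\mu=F\cdot A_0$ if $X=X_1$, and $\mu=0$ otherwise. By \eqref{eq:F},
\[
F\cdot(T+C_1+C_2)=2+\mu-2\nu,\qquad F\cdot B=2+\nu-\mu,\qquad F\cdot D=4-\nu+x.
\]
The first two numbers are nonnegative, so $\mu\leq\nu+2$ and $\nu\leq4$. The fibrations pulled back from $V$ have $\nu=0$, and give the upper bounds by Proposition \ref{prop:canonical}\ref{item:can-cubic}.

The image $F'$ of $F$ on $Y_0$ satisfies $-K_{Y_0}\cdot F'=2+\mu+\nu$, $(F')^2=\mu^2+\nu^2$ and $F'\cdot(C_1+C_2)\leq2+\mu$. So the contribution of $E'$ to $q(F')$ is at least
\[
(2+\mu+\nu)^2-\mu^2-\nu^2-\tfrac23(2+\mu)^2=\tfrac43+4\nu+\tfrac23\mu(2+3\nu-\mu)\geq\tfrac43+4\nu.
\]
If $E'$ is of type $3\rA_2$ we get $x^2\geq2+6\nu>(\nu+1)^2$, so $F\cdot D\geq6$. If $E'$ is of type $\rA_1+\rA_5$ then $\mu=0$, so $\nu\leq1$. The contribution of $E'$ is $0$ if $x=0$, and at most $\frac32$ if $x=1$. Thus $x\geq\nu+1$ and $F\cdot D\geq5$.
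\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
Assume $h(X,D)\geq5$. The pair $(X,D)$ dominates a minimal negative pair $(Y,D_Y)$, and $h(Y,D_Y)\geq5$ by \eqref{eq:monotone}. If $Y\not\cong\P^2$, we conclude by Proposition \ref{prop:minimal} and Lemma \ref{lem:heights}.

Let $Y=\P^2$ and $B=D_Y$, so $\deg B\leq5$. For any point $p\in\P^2$ blown up by $X\to\P^2$, the pencil of lines through $p$ gives $5\leq h(X,D)\leq\deg B-\operatorname{mult}_pB+1\leq6$. Hence \ref{item:half-plane} holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:kappa}]
Assume $h(X,D)\geq5$. In both cases of Theorem \ref{thm:half} the surface $X$ is rational, so $D$ is a sum of disjoint rational trees. In case \ref{item:half-plane} the proper transform of $B$ is isomorphic to $B$, which is impossible as $p_a(B)\geq3$. So $(X,D)$ dominates a pair from Table \ref{table} whose curve $B$ is rational.
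\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In case \ref{item:main-F} the height is $6$ by Lemma \ref{lem:heights}\ref{item:ht-F}. Assume that $h(X,D)\geq5$, or that \ref{item:main-E} holds. We will show that either \ref{item:main-E} holds and $h(X,D)=6$, or \ref{item:main-F} holds.

On any resolution of $\bar X$, the log canonical divisor of the total boundary has negative Kodaira dimension, because its direct image is anti-ample. So Corollary \ref{cor:kappa} applies, and under either assumption $X$ is rational. It follows that the total boundary is snc already on the minimal resolution of $\bar X$, which therefore equals $X$. Hence the pullback of $-(K_{\bar X}+\bar D)$ has the form
\[
M=-(K_X+\textstyle\sum_{Z\subseteq D}\gamma(Z)Z)\quad\text{with all }\gamma(Z)\geq0.
\]
It is nef and big, and positive on every curve $Z\not\subseteq D$. Such a curve has $K_X\cdot Z<0$, so $Z^2\geq-1$. For a component $Z=[b]$ of $D$, the inequality $M\cdot Z\geq0$ reads
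\begin{equation}\label{eq:gamma}
b\,\gamma(Z)\geq b-2+\textstyle\sum\gamma(Z'),
\end{equation}
where $Z'$ runs over the other components of $D$ meeting $Z$. In particular, $\gamma(Z)\geq\frac13$ if $b\geq3$, and $\gamma(Z)\geq\frac12$ if $b\geq4$.

Since $D$ contains all curves of self-intersection at most $-2$, condition \ref{item:main-E} says exactly that $(X,D)$ dominates a pair of type $\cE$ with cuspidal $B$. So under either assumption $(X,D)$ dominates a pair $(Y,B+E)$ from Table \ref{table} with cuspidal $B$. For type $\cF$ we use the notation of Example \ref{ex:F}; for type $\cE$ we put $Y_0=Y$ and $E'=E$.

Let $\phi\colon X\to Y_0$ be the induced morphism, and put $D_0=\phi_*D$ and $K_0=K_{Y_0}$. For a point $p\in Y_0$ blown up by $\phi$, let $P_p$ be the total transform of the first exceptional curve over $p$. Note that $-P_p$ is nonnegative on $\phi$-exceptional curves. The cusp $o\in B$ is blown up, so on $X$ we have $B^2\leq-3$ and $\gamma(B)\geq\frac13$.

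\begin{claim*}
The morphism $\phi$ blows up no point of $Y_0\setminus D_0$ and no point of $E'$. All components of $E'$ have $\gamma<1$.
\end{claim*}
\begin{proof}
Suppose $p\notin D_0$ is blown up. Some member of the pencil $|-K_0|$ passes through $p$, so the class $Z=-\phi^*K_0-P_p$ is effective. It is nonnegative on the components of $D$, and $K_X\cdot Z=0$, $B\cdot Z=1$. So $M\cdot Z\leq-\gamma(B)<0$, a contradiction.

Let $G$ be a connected component of $E'$. By Riemann--Roch there is $U\in|-K_0-G|$. It is positive on each component of $G$, and $G$ is a negative definite connected component of $D_0$. So $U$ is not supported on $D_0$, and $M\cdot\phi^*U>0$. Since $U$ is nonnegative on all components of $D_0$, we get
\[
\gamma(B)+2\gamma(G)<1\ \text{ if }G=[2],\qquad \gamma(B)+\gamma(G_1)+\gamma(G_2)<1\ \text{ if }G=G_1+G_2=[2,2].
\]
This proves the last assertion. It also shows that if a point $p\in G$ is blown up then $G=G_1+G_2$ and, say, no point of $G_2$ is blown up. Then $G_1$ meets $G_2$ on $X$, so \eqref{eq:gamma} gives $\gamma(G_2)>0$ and $\gamma(G_1)>\frac13$.

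Let $G'=[2,2]$ be another connected component of $E'$, and put
\[
Z=\phi^*(-3K_0-2G_1-G_2-G')-P_o-P_p.
\]
We have $Z^2=K_X\cdot Z=-1$, so $|Z|\neq\emptyset$ by Riemann--Roch. Moreover, $Z$ is nonnegative on the components of $D$, with $Z\cdot B=1$ and $Z\cdot G_1=2$. Thus $M\cdot Z\leq1-\gamma(B)-2\gamma(G_1)<0$, a contradiction.
\end{proof}

For type $\cE$, the Claim and Lemma \ref{lem:heights}\ref{item:ht-E} give $h(X,D)=6$.

Consider type $\cF(3\rA_2)$. The morphism $X\to Y$ factors through the surface $X_1$ of Example \ref{ex:new}. We show that $X=X_1$. By the Claim, it is enough to check that no point of $A+T+C_1+C_2+A_0+B\subseteq X_1$ is blown up.

Since $A\not\subseteq D$, no point of $A$ is blown up, and $\gamma(T)+\gamma(C_1)+\gamma(C_2)<1$. As $\gamma(C_i)\geq\frac13$, we get $\gamma(T)<\frac13$, so no point of $T$ is blown up. Then $T$ meets $B$ on $X$, and $\gamma(T)\geq\frac12\gamma(B)\geq\frac16$. It follows that $\gamma(C_i)<\frac12$, so no point of $C_i$ is blown up.

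Intersecting $M$ with the pullback of $L$ and using \eqref{eq:F-L}, we get $\gamma(B)<\frac23$. Suppose a point of $A_0$ is blown up. Then $A_0\subseteq D$. As $D$ is snc, the point where $A_0$ is tangent to $B$ is blown up, so $B=[b]$ with $b\geq4$. If $b=4$ then $B$ still meets $A_0$, so \eqref{eq:gamma} gives $\gamma(A_0)\geq\frac12\gamma(B)$ and then $4\gamma(B)\geq2+\gamma(B)$. If $b\geq5$ then $b\gamma(B)\geq b-2+\frac12\gamma(B)$. In both cases $\gamma(B)\geq\frac23$, a contradiction.

Hence $A_0$ is tangent to $B$ on $X$, so $A_0\not\subseteq D$. Now $M\cdot A_0>0$ gives $\gamma(B)<\frac12$, so $B=[3]$. Thus $(X,D)=(X_1,D_1)$. All components of $D$ have $\gamma<1$, so $\bar D=0$ and \ref{item:main-F} holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:t}]
Put $u=\lceil1/t\rceil$. The value $2u+2$ is attained on the minimal resolution of the surface of type $4\rA_2$, by the sum of the exceptional divisor and $u-1$ distinct anti-canonical curves. The value $\lceil3/t\rceil$ is attained on $\mathbb F_1$, by the sum of the negative section and the pullback of a general plane curve of degree $\lceil3/t\rceil-1$.

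For $t\geq\frac12$ the upper bound is given by Theorem \ref{thm:half}. Let $t<\frac12$ and put $t'=\min\{t,\frac13\}$, so $1/t'\leq u$. Let $\phi\colon X\to\bar Y$ be as in \eqref{eq:mmp} for $K_X+t'D$. If $\bar Y$ is fibered over a curve then $h(X,D)<2u$. Assume that $\bar Y$ has rank one, and use the notation of Section \ref{sec:rank-one}. By \eqref{eq:mmp} the coefficients of $\Gamma$ are smaller than $\frac13$. So $-E_i^2-2\leq K_Y\cdot E_i<-\frac13E_i^2$, which forces $K_Y\cdot E_i=0$. Thus $\bar Y$ is canonical. Write $\phi_*D\equiv-aK_{\bar Y}$, where $a<1/t'$.

If $\bar Y\not\cong\P^2$ then $h(X,D)\leq2a+\height(\bar Y)$. This is at most $2u+2$, because $\height(\bar Y)\leq2$ unless $d=1$, and in that case $a$ is an integer.

Let $\bar Y=\P^2$ and $B=\phi_*D$. If a point of $B$ is blown up then $h(X,D)\leq\deg B<3/t'$, which suffices (for $t>\frac13$ we have $2u+2=8$). Otherwise $K_X+tD\geq\phi^*(K_{\P^2}+tB)$, so $\deg B<3/t$ and $h(X,D)\leq\deg B+1\leq\lceil3/t\rceil$.
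\end{proof}

\section{Proof of Proposition \ref{prop:minimal}: description of minimal negative pairs}\label{sec:proof}

Throughout this section $(Y,D)$ is a minimal negative pair with $Y\not\cong\P^2$ and $h(Y,D)\geq5$. We write $K=K_Y$.

Let $\pi\colon Y\to\bar Y$ be as in \eqref{eq:mmp} for $K+\frac12D$. Since $h(Y,D)\geq4$, the surface $\bar Y$ has rank one and $-(2K_{\bar Y}+\pi_*D)$ is ample. The minimal resolution of $\bar Y$, with the image of $D$, is a negative pair dominated by $(Y,D)$. So $\pi$ is the minimal resolution, and we use the notation of Section \ref{sec:rank-one}.

Let $B$ be the proper transform of $\pi_*D$. Write
\[
\pi^*\bar B=B+\Theta,\qquad W=B+2\Gamma+\Theta,\qquad e=L\cdot B.
\]
Then $2K+W=\pi^*(2K_{\bar Y}+\bar B)$, so
\begin{equation}\label{eq:ample}
e<2d,\qquad\text{and}\qquad(2K+W)\cdot Z<0\ \text{ for every curve }Z\not\subseteq E.
\end{equation}
By \eqref{eq:mmp}, the divisor $D-W$ has a positive coefficient along every component of $E$. Since $W\geq0$, we get $D=B+E$, and the coefficients of $W$ along $E$ lie in $[0,1)$.

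\begin{lemma}[Consequences of minimality]\label{lem:minimality}
Let $A\not\subseteq D$ be a $(-1)$-curve. Then $A\cdot D\geq3$. If $A\cdot D=3$ then there is no connected component $T$ of $D$ such that $A+T=[1,2,\dots,2]$.
\end{lemma}
\begin{proof}
Suppose the contrary. Let $\psi\colon Y\to Y'$ be the contraction of $A$ in the first case, and of $A+T$ in the second. The surface $Y'$ is smooth. Put $Z=(2-A\cdot D)A$ or $Z=T$, respectively. The divisor $2K+D-Z$ is trivial on all contracted curves, so it equals $\psi^*(2K_{Y'}+\psi_*D)$. As $Z\geq0$, the pair $(Y',\psi_*D)$ is negative. This contradicts minimality.
\end{proof}

The following description is known, cf.\ \cite{KM99,Pal24}. We include a proof.

\begin{lemma}[Singularities of $\bar Y$]\label{lem:shape}
Each connected component of $E$ is one of the following:
\begin{enumerate}[(i)]
\item a du Val configuration disjoint from $B$;
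\item a \emph{twig}: a chain $[2,\dots,2]$ which meets $B$ once, in its last component;
\item a \emph{$3$-chain}: a chain $[2,\dots,2,3]$, possibly $[3]$, disjoint from $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $b_i=-E_i^2$. The equality $(2K+W)\cdot E_i=0$ gives $2K\cdot E_i+B\cdot E_i<b_i$, that is, $4p_a(E_i)+b_i+B\cdot E_i<4$. So $E_i\cong\P^1$, $b_i\geq2$, and $\sigma_i:=b_i-2+B\cdot E_i\in\{0,1\}$. Call $E_i$ \emph{marked} if $\sigma_i=1$. We have $(2K+B)\cdot E_i=b_i-2+\sigma_i$.

Let $Z$ be an effective $\Q$-divisor supported on $E$ such that $2K+B+Z$ is nonnegative on all components of $Z$. Let $W_Z$ be the part of $W$ supported on $Z$. Then $W_Z-Z$ is nonpositive on the components of $Z$, so $W_Z\geq Z$ by negative definiteness. Hence $Z$ has no coefficient equal to $1$. This excludes the following choices of $Z$:
\begin{itemize}
\item a nonzero reduced divisor, each of whose components meets the sum of the others at least twice;
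\item a reduced chain joining two distinct marked curves;
\item $Z_0+\frac12(E_i+E_j)$, where $Z_0$ is a reduced chain whose first component is marked, and $E_i,E_j$ are two further curves meeting its last component.
\end{itemize}
So each connected component of $E$ is an snc tree with at most one marked curve. If it has one, it is a chain ending with this curve.
\end{proof}

In particular, $\bar Y$ is log terminal and $Y$ is rational. We call the $(-3)$-curve of a $3$-chain its \emph{head}, and the rest its \emph{tail}. For the $i$-th component of a twig or a $3$-chain, a direct computation gives the following coefficients and diagonal entries.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c|c|c}
 & \Gamma & \Theta & W & g_{ii}\\ \hline
\text{twig of length }k & 0 & \frac{i}{k+1} & \frac{i}{k+1} & \frac{i(k+1-i)}{k+1}\\
3\text{-chain of length }m,\ n=2m+1 & \frac in & 0 & \frac{2i}{n} & \frac{i(n-2i)}{n}
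\end{array}
\]
Let $C_1,\dots,C_s$ be the heads. Let $m_j$ be the lengths of their $3$-chains, and put $n_j=2m_j+1$. Then $d=K^2+\sum m_j/n_j$, so
\begin{equation}\label{eq:denominator}
\text{the denominator of }d\text{ divides }\operatorname{lcm}(n_1,\dots,n_s).
\end{equation}
Since $B$ is disjoint from $\Gamma$, the degree of $L$ on each component of $B$ is a positive integer. So $e=-K\cdot B$ is an integer and $e\geq\#B$.

\subsection{Case when $\bar Y$ is canonical}

\begin{lemma}\label{lem:canonical}
If $s=0$ then $(Y,D)$ is of type $\cE$.
\end{lemma}
\begin{proof}
Let $T$ be the sum of all twigs, let $k_1,\dots,k_r$ be their lengths, and put $\tau=\sum k_i/(k_i+1)$. Choose a fiber $F$ with $F\cdot E=\height(\bar Y)$. By \eqref{eq:rank-one} and \eqref{eq:ample},
\[
F\cdot B+F\cdot\Theta=2e/d<4.
\]
Since $F\cdot D\geq5$, we get $\height(\bar Y)\geq2$.

Suppose $\height(\bar Y)=2$. Then $F\cdot B=3$, and $d\leq3$ by Proposition \ref{prop:canonical}\ref{item:can-ht}. So either $(d,e)=(3,5)$, or $(d,e)=(2,3)$ and $F\cdot\Theta=0$. Put
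\[
R=-(2K+B+T).
\]
We have $-K\cdot R=2d-e=1$. Moreover, $R$ has degree $1$ on the first component of each twig, and degree $0$ on the other components of $E$. Hence $R^2=\frac1d-\tau$, and this number is an odd integer smaller than $1$.

Since $\tau\leq\frac12\#E=\frac12(9-d)$, we have $R^2\geq-3$. Equality would force $d=2$ and $T=E$, contrary to $F\cdot\Theta=0$. Thus $R^2=-1$. In particular $\tau>1$, so $r\geq2$.

By Riemann--Roch, $R\sim A+Z$, where $A$ is a curve with $-K\cdot A=1$ and $Z\geq0$ is supported on $E$. As $A^2\leq\frac1d<1$, the curve $A$ is a $(-1)$-curve. In the equality $-1=R^2=-1+A\cdot Z+R\cdot Z$ the last two terms are nonnegative, so they vanish. Then $Z^2=(R-A)\cdot Z=0$, so $Z=0$ and $R\sim A$.

Let $U,U'$ be the first components of two twigs. Then $F'=U+2A+U'$ is a fiber, disjoint from $E-T$. We get $F'\cdot D=F'\cdot(B+T)=F'\cdot(-2K-A)=4$, a contradiction.

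Therefore $\bar Y$ is of type $4\rA_2$ or $8\rA_1$, and $d=1$. We have $B\neq0$, because $\height(\bar Y)=4$. So $e=1$, the divisor $B$ is a curve, and $2p_a(B)-1=B^2=1-\tau$. If $\tau=0$ then $B\in|-K|$, as required.

Otherwise $\tau=2$, so $B$ is a $(-1)$-curve meeting exactly three twigs $[2,2]$ or exactly four twigs $[2]$. Let $U,U'$ be two components of $E$ meeting $B$. The fiber $U+2B+U'$ meets $D$ exactly $1+1+2$ or $2+2$ times, respectively. This is a contradiction.
\end{proof}

\subsection{Case when $\bar Y$ is not canonical: the two-ray game}

From now on $s\geq1$. Put $m_{\max}=\max m_j$. The two-ray game computes $d$ from the singular points lying on a single curve. We will compare the result with \eqref{eq:denominator}.

\begin{lemma}[Possible degrees]\label{lem:game}
Let $G$ be a $3$-chain of length $m$, and put $n=2m+1$. Assume that $m=m_{\max}$ or $m=m_{\max}-1\geq2$. Then one of the following holds.
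\begin{enumerate}
\item\label{item:game-F} $m=1$, $d=\frac23$, and there is a $(-1)$-curve $A\not\subseteq D$ with $A\cdot D=3$ which meets a twig $[2]$ and two $3$-chains $[3]$.
\item\label{item:game-sporadic} $(m,d)$ is one of $(2,\frac{39}{35})$, $(2,\frac{54}{35})$, $(3,\frac{36}{35})$, $(6,\frac1{15015})$.
\item\label{item:game-short} $m=m_{\max}-1$ and $d=\frac{2}{n(n+2)(n^2-2)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $n_j\leq n+2$ for all $j$. Let $C$ be the head of $G$, and let $Y\to Y'$ be the contraction of $E-C$. The surface $Y'$ is $\Q$-factorial of rank two, and $K_{Y'}+\frac mnC$ is the pullback of $K_{\bar Y}$. It is not nef, so we can contract an extremal ray on which it is negative.

Suppose this contraction is a fibration. We get a $\P^1$-fibration of $Y$ whose general fiber $F$ meets $E$ only in $C$. Put $x=F\cdot C$ and $y=F\cdot B$. Then $x+y\geq5$, and $\frac{2m}nx+y<4$ by \eqref{eq:ample}. It follows that $m=1$ and $(x,y)$ is $(5,0)$ or $(4,1)$. By \eqref{eq:rank-one}, $d=(2-\frac x3)^2/\frac{x^2}3$ equals $\frac1{75}$ or $\frac1{12}$, contrary to \eqref{eq:denominator}.

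So the contraction is birational, and there is a curve $A\not\subseteq E$ such that $A+E-C$ is negative definite. Put $\ell=L\cdot A>0$. We have $K\cdot A=-\ell-\Gamma\cdot A<0$, so $A$ is a $(-1)$-curve, and
\[
\ell=1-\Gamma\cdot A,\qquad\bar A^2=q(A)-1,\qquad d=\ell^2/\bar A^2.
\]
The divisor $A+E$ is not negative definite, so $A$ meets $G$. In particular $A\not\subseteq B$, so $A\not\subseteq D$.

Let $S$ be the sum of the $(-2)$-curves in $E$, and let $H=D-S=B+\sum C_j$. Since $A+S$ is negative definite, $A\cdot S\leq1$. The components of $H$ have coefficients at least $\frac23$ in $W$, and $A\cdot W<2$ by \eqref{eq:ample}, so $A\cdot H\leq2$. By Lemma \ref{lem:minimality},
\[
A\cdot S=1\qquad\text{and}\qquad A\cdot H=2.
\]

Let $T$ be the connected component of $S$ meeting $A$. Contracting $A$ and repeating the argument for $A\cdot S\leq1$, we see that $A+T=A+T_1+\dots+T_k$ is a chain $[1,2,\dots,2]$. By Lemma \ref{lem:minimality}, $T$ is not a connected component of $D$. So $T$ is a twig or a tail, and $T_1$ is one of its two ends. Let $w>0$ be the coefficient of $T_1$ in $W$. The inequality $A\cdot W<2$ becomes
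\begin{equation}\label{eq:w}
w<\sum_j\frac{A\cdot C_j}{n_j}.
\end{equation}
In particular $A\cdot B\leq1$.

If $A\cdot C_j=2$ then $(C_j+2A)^2>0$. If $A$ meets $C_j$ and $k\geq2$ then $(C_j+3A+2T_1+T_2)^2\geq0$. Since $A+E-C$ is negative definite, we infer that
\begin{equation}\label{eq:other-head}
\text{if }A\text{ meets a head }C_j\neq C\text{ then }A\cdot C_j=1\text{ and }k=1.
\end{equation}

\smallskip\noindent\textbf{Case 1: $A\cdot B=1$.}
The curve $A$ meets exactly one head, so $w<\frac13$. For $k=1$ we would have $w\in\{\frac12,\frac25\}$, so $k\geq2$. By \eqref{eq:other-head} the head meeting $A$ is $C$, so $w<\frac1n$. The coefficients of $W$ on tails are at least $\frac2{n+2}>\frac1n$. Thus $T$ is a twig, $T_1$ is its first component, and $k\geq n\geq3$.

The fiber $C+3A+2T_1+T_2$ meets $B$ three times and $T_3$ once. If $m=1$, no other component of $D$ is horizontal, which is impossible. So $m\geq2$. We have
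\[
\ell=\frac{m+1}n,\qquad\bar A^2=\frac mn-\frac1{k+1}=\frac{mk-m-1}{n(k+1)},\qquad\bar A\cdot\bar B=\frac{k+2}{k+1}.
\]
By \eqref{eq:rank-one}, $e\,\bar A^2=\ell\,\bar A\cdot\bar B$, that is, $e(mk-m-1)=(m+1)(k+2)$. Hence $e\geq2$ and
\[
k=\frac{(e+2)(m+1)}{(e-1)m-1}\geq2m+1.
\]
The fraction decreases as $e$ or $m$ grows, and the only solutions are $(m,e,k)=(2,2,12)$, $(2,3,5)$ and $(3,2,8)$. They give $d=\frac{39}{35}$, $\frac{54}{35}$ and $\frac{36}{35}$, so \ref{item:game-sporadic} holds.

\smallskip\noindent\textbf{Case 2: $A\cdot B=0$ and $B\neq0$.}
Now $2d>e\geq1$, so $\bar A^2<2\ell^2$. Put $c=\sum(A\cdot C_j)m_j/n_j$. Since $\sum A\cdot C_j=2$, either $c=\frac23$ or $c\geq\frac{11}{15}$. Let $g$ be the diagonal entry of $(g_{ij})$ corresponding to $T_1$. We have $g=\frac12$ if $T$ is a twig $[2]$, and $g\geq\frac35$ otherwise. Moreover,
\[
c+g-1\leq\bar A^2<2\ell^2\leq2(1-c)^2,\qquad c<1.
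\]
For $c\geq\frac{11}{15}$ this would give $\frac7{30}<\frac{32}{225}$, which is false. So $c=\frac23$ and $\bar A^2<\frac29$, hence $g=\frac12$. If $A$ met one head twice, we would have $\bar A^2\geq\frac56$. Thus $A$ meets $D$ in a twig $[2]$ and in two $3$-chains $[3]$, one of which is $G$. We get $\ell=\frac13$ and $\bar A^2=\frac16$, so \ref{item:game-F} holds.

\smallskip\noindent\textbf{Case 3: $B=0$ and $A\cdot C=2$.}
There are no twigs, so $T$ is the tail of a $3$-chain $G'$. Say that $G'$ has length $m'$ and $T_1$ is its $i$-th component. By \eqref{eq:w} we have $\frac{2i}{2m'+1}<\frac2n$. Since $m'\leq m+1$, we get $m'=m+1$ and $i=1$. Then
\[
\ell=\frac1n-\frac1{n+2}=\frac2{n(n+2)},\qquad\bar A^2=\frac{4m}n+\frac n{n+2}-1=\frac{2(n^2-2)}{n(n+2)},
\]
so \ref{item:game-short} holds.

\smallskip\noindent\textbf{Case 4: $B=0$ and $A\cdot C\leq1$.}
By \eqref{eq:other-head}, $k=1$ and $A$ meets two distinct heads, say $C_1$ and $C_2$. So $T$ is the tail of a $3$-chain $G'=[2,3]$, and $w=\frac25$. In particular $m_{\max}\geq2$, so $m\geq2$ by assumption. Since $(4A+2T+C_1+C_2)^2>0$, one of the two heads, say $C_1$, equals $C$. Now \eqref{eq:w} reads $\frac25<\frac1n+\frac1{n_2}$, so $n_2=3$ and $m\leq6$.

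If $G'=G$ then $m=2$, $\ell=1-\frac13-\frac35=\frac1{15}$ and $\bar A^2=\frac13+\frac75-1=\frac{11}{15}$. So $d=\frac1{165}$, which contradicts \eqref{eq:denominator} because all $n_j\leq7$. Thus $G'\neq G$, and
\[
\ell=1-\frac13-\frac15-\frac mn=\frac{7-m}{15n},\qquad\bar A^2=\frac13+\frac35+\frac mn-1=\frac{13m-1}{15n}.
\]
For $m=2,3,4,5,6$ we get
\[
d=\tfrac1{75},\quad\tfrac8{1995},\quad\tfrac1{765},\quad\tfrac1{2640},\quad\tfrac1{15015},
\]
respectively. The first four denominators are divisible by $25$, $19$, $17$ and $2$. They are excluded by \eqref{eq:denominator}, as the numbers $n_j$ are odd and at most $15$. So \ref{item:game-sporadic} holds.
\end{proof}

\begin{lemma}\label{lem:two-thirds}
We have $m_{\max}=1$, and case \ref{lem:game}\ref{item:game-F} holds.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:game} to a longest $3$-chain. We need to exclude case \ref{item:game-sporadic}.

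If $m_{\max}=2$ then the denominator of $d$ is divisible by $7$, contrary to \eqref{eq:denominator}.

If $m_{\max}=3$ and $d=\frac{36}{35}$ then by \eqref{eq:denominator} some $n_j$ equals $5$. Lemma \ref{lem:game} for this $3$-chain gives $d\in\{\frac{39}{35},\frac{54}{35},\frac2{805}\}$, a contradiction.

If $m_{\max}=6$ and $d=\frac1{15015}$ then by \eqref{eq:denominator} some $n_j$ equals $11$. Lemma \ref{lem:game} for this $3$-chain gives $d=\frac2{17017}$, a contradiction.
\end{proof}

\subsection{Case when $\bar Y$ is not canonical: recognizing the pair}

Together with Lemma \ref{lem:canonical}, the next lemma completes the proof of Proposition \ref{prop:minimal}.

\begin{lemma}
If $s\geq1$ then $(Y,D)$ is of type $\cF$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:two-thirds} we have $d=\frac23$ and $\Gamma=\frac13\sum C_j$, and there is a $(-1)$-curve $A$ meeting $D$ in a twig $T=[2]$ and, say, in $C_1$ and $C_2$. By \eqref{eq:ample} we have $e=1$, so $B$ is a curve. Since $L\cdot A=\frac13=\frac12d$, we have
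\[
L\equiv2\pi^*\bar A=2A+T+\tfrac23(C_1+C_2).
\]
Put $Z=2A+T+C_1+C_2$. Then $K+Z\equiv-\frac13\sum_{j\geq3}C_j$. On the other hand $Z^2=K\cdot Z=0$, so $|K+Z|\neq\emptyset$. Hence $s=2$ and \eqref{eq:F} holds. In particular $K^2=0$, so $E':=E-T-C_1-C_2$ consists of six $(-2)$-curves, all disjoint from $Z$.

Let $Y\to V$ be the successive contraction of $A$, $T$ and $C_2$. The image of $C_1$ is a cuspidal curve in $|-K_V|$ of self-intersection $3$. So $V$ is the minimal resolution of a canonical del Pezzo surface of rank one and degree $3$, with exceptional divisor $E'$. By Proposition \ref{prop:canonical}\ref{item:can-cubic}, either $E'$ is of type $\rE_6$, or $(Y,E)$ is as in Example \ref{ex:F}.

Write $\Theta=\frac12T+\Theta'$, where $\Theta'$ is supported on $E'$. From $B+\Theta\equiv\frac edL=\frac32L$ we get
\begin{equation}\label{eq:B}
B+\Theta'\equiv A-K.
\end{equation}
It remains to show that $E'$ is not of type $\rE_6$ and that $\Theta'=0$. By \eqref{eq:F} and \eqref{eq:B}, every fiber $F$ of a $\P^1$-fibration of $Y$ satisfies
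\begin{equation}\label{eq:FD}
F\cdot D=4-F\cdot A+F\cdot E'-F\cdot\Theta'.
\end{equation}

Choose a $(-1)$-curve $A'$ on $V$. It meets the image of $C_1$ once, so it avoids the cusp. Hence on $Y$ it is a $(-1)$-curve which meets $Z$ once, in $C_1$. Formula \eqref{eq:rank-one} on $V$ gives $q(A')=\frac43$.

Suppose $E'$ is of type $\rE_6$. The diagonal entries of the inverse Cartan matrix are $\frac43$ at the ends of the two long arms, and at least $2$ elsewhere. So $A'$ meets $E'$ once, in the end $U_1$ of a long arm $U_1+U_2$. The fiber $F=C_1+3A'+2U_1+U_2$ has $F\cdot A=F\cdot E'=1$. By \eqref{eq:FD} we get $F\cdot D\leq4$, a contradiction.

Suppose $\Theta'\neq0$. By \eqref{eq:B} we have $B^2=1-\sum k_i/(k_i+1)$, where $k_i$ are the lengths of the twigs contained in $E'$. Since $B^2$ is odd, the sum is at least $2$. So $E'$ is of type $3\rA_2$, and all its components have coefficients $\frac13$ or $\frac23$ in $\Theta'$.

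The equality $q(A')=\frac43$ now means that $A'$ meets $E'$ exactly twice, in curves $U_1$ and $U'$ from different connected components. By \eqref{eq:B} the number $A'\cdot\Theta'$ is an integer, so we may assume that $U'$ has coefficient $\frac23$ in $\Theta'$. Let $U_2$ be the other component of $E'$ meeting $U_1$. The fiber $F=C_1+3A'+2U_1+U_2$ has $F\cdot A=1$, $F\cdot E'=3$ and $F\cdot\Theta'=2$. By \eqref{eq:FD} we get $F\cdot D=4$, a contradiction.
\end{proof}

\begin{thebibliography}{PP24b}

\bibitem[B\u{a}d01]{Bad01}
L.~B\u{a}descu, \emph{Algebraic surfaces}, Universitext, Springer, New York, 2001.

\bibitem[BT22]{BT22}
F.~Bernasconi and H.~Tanaka, \emph{On del Pezzo fibrations in positive characteristic}, J. Inst. Math. Jussieu \textbf{21} (2022), 197--239.

\bibitem[Fuj12]{Fuj12}
O.~Fujino, \emph{Minimal model theory for log surfaces}, Publ. Res. Inst. Math. Sci. \textbf{48} (2012), 339--371.

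\bibitem[KM99]{KM99}
S.~Keel and J.~McKernan, \emph{Rational curves on quasi-projective surfaces}, Mem. Amer. Math. Soc. \textbf{140} (1999), no.~669.

\bibitem[Lac24]{Lac24}
J.~Lacini, \emph{On rank one log del Pezzo surfaces in characteristic different from two and three}, Adv. Math. \textbf{442} (2024), arXiv:2005.14544.

\bibitem[MT84]{MT84}
M.~Miyanishi and S.~Tsunoda, \emph{Logarithmic del Pezzo surfaces of rank one with noncontractible boundaries}, Japan. J. Math. (N.S.) \textbf{10} (1984), 271--319.

\bibitem[Nag25]{Nag25}
M.~Nagaoka, \emph{A review of Lacini's classification of rank one log del Pezzo surfaces in characteristic different from two and three}, arXiv:2512.12294, 2025.

\bibitem[Pal19]{Pal19}
K.~Palka, \emph{Cuspidal curves, minimal models and Zaidenberg's finiteness conjecture}, J. Reine Angew. Math. \textbf{747} (2019), 147--174.

\bibitem[Pal24]{Pal24}
K.~Palka, \emph{Almost minimal models of log surfaces}, arXiv:2402.07187, 2024.

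\bibitem[PP20]{PP20}
K.~Palka and T.~Pe{\l}ka, \emph{Classification of planar rational cuspidal curves. II. Log del Pezzo models}, Proc. Lond. Math. Soc. \textbf{120} (2020), 642--703.

\bibitem[PP24a]{PP24a}
K.~Palka and T.~Pe{\l}ka, \emph{On the structure of open del Pezzo surfaces}, arXiv:2412.07458, 2024.

\bibitem[PP24b]{PP24b}
K.~Palka and T.~Pe{\l}ka, \emph{Classification of del Pezzo surfaces of rank one. I. Height 1 and 2. II. Descendants with elliptic boundaries}, arXiv:2412.21174, 2024.

\bibitem[PP25]{PP25}
K.~Palka and T.~Pe{\l}ka, \emph{Classification of del Pezzo surfaces of rank one. III. Height 3}, arXiv:2508.13609, 2025.

\bibitem[Tan14]{Tan14}
H.~Tanaka, \emph{Minimal models and abundance for positive characteristic log surfaces}, Nagoya Math. J. \textbf{216} (2014), 1--70.

\end{thebibliography}
\end{document}
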